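\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\f}[1]{\mathfrak{#1}}

\begin{document}

\title[The Northcott property in unbounded dimension]{On the Northcott property for special values of L-functions in unbounded dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pazuki and Pengo showed that the special values of $L$-functions of pure motives, taken at the left of the critical strip, have the Northcott property when the dimension is bounded. We remove the bound on the dimension for all number fields outside an explicit finite set, with no further analytic assumption. Over $\Q$ the bound cannot always be removed: for automorphic motives of weight $w$, the value at $n$ has the Northcott property exactly when $w-2n=29$ or $w-2n\ge 31$. Assuming Langlands reciprocity, we also reach the left boundary of the critical strip over all but finitely many fields. From the centre onwards, we show unconditionally that the property fails over every number field.
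\end{abstract}

\maketitle

\section{Introduction}

\subsection{Diophantine properties of conductors}
A real-valued function on a set has the \emph{Northcott property} if each of its sublevel sets is finite. The Weil height has this property only on algebraic numbers of bounded degree. Some other invariants control the degree by themselves. This is so for the discriminant of a number field, by the theorems of Hermite and Minkowski. Under standard conjectures it is also so for the conductor of an Artin representation, by Odlyzko \cite{Od}, and of an abelian variety over $\Q$, by Mestre \cite{Me}. Chenevier \cite{Ch} proved the analogue for cuspidal algebraic automorphic representations over $\Q$ of motivic weight at most $23$, and showed that his method stops before weight $25$.

\subsection{Special values of $L$-functions as heights}
Let $X$ be a pure motive of weight $w$ over a number field $F$, and let $L^*(X,n)$ be the leading Laurent coefficient of its $L$-function at an integer $n$. We write $\M^{(w)}(F)$ for the set of those $X$ whose $L$-function has the expected Euler product and functional equation (see Definition~\ref{def:M}). Motives are always counted up to isomorphism of their semi-simplified $\ell$-adic realisations (see Remark~\ref{rmk:count}).

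The main theorem of Pazuki and Pengo \cite[Theorem~1.1]{PP} says that, for fixed $F$, $w$ and $n$ with $2n<w$, only finitely many $X\in\M^{(w)}(F)$ have both $|L^*(X,n)|$ and $\dim X$ bounded. For Dedekind $\zeta$-functions they need no bound on the degree, and they find that the Northcott property holds exactly at the integers $n\le0$. This second result has been taken further, to complex points and to function fields, in \cite{GLL,GL,CPP}.

In the remark that closes \cite[\S5]{PP}, it is suggested that the bound on the dimension could be dropped for every $F$, $w$ and $n$ with $2n<w$, given an exponential lower bound for conductors. We show that this statement is false in general but true for almost every field, and that no lower bound for the conductors of motives is needed to prove it.

\subsection{Main results}
Let $d_F$ and $\Delta_F$ be the degree and the discriminant of $F$. We call $F$ \emph{exceptional} if
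\[
|\Delta_F|<70\,(2\pi)^{d_F}.
\]
There are finitely many exceptional fields, all of degree at most $17$.

\begin{theorem}[Left of the critical strip]\label{thm:A}
Fix $w\in\Z$ and $B_1,B_2\ge1$. There are only finitely many triples $(F,X,n)$, with $X\in\M^{(w)}(F)$, $2n<w$ and $|L^*(X,n)|\le B_1$, that satisfy at least one of the following conditions:
\begin{itemize}
\item[(a)] $F$ is not exceptional;
\item[(b)] $w-2n\ge32$;
\item[(c)] all the Hodge numbers of $X$ are at most $B_2$.
\end{itemize}
In particular, if $F$ is not exceptional, then $|L^*(\cdot,n)|$ has the Northcott property on the whole of $\M^{(w)}(F)$ whenever $2n<w$.
\end{theorem}

The field and the integer $n$ are allowed to vary. Case (c) contains \cite[Theorem~1.1]{PP}, and it also covers regular motives of any dimension. The proof has two ingredients. Proposition~\ref{prop:formula} computes the quotient of gamma factors exactly, and shows that it grows as the Hodge types spread out. Proposition~\ref{prop:kappa} then uses Stark's inequality to show that the discriminant of $F$ outweighs both this quotient and the Euler product.

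Some exceptions are unavoidable, since $\zeta(-1)^k\to0$. Over $\Q$ we can say precisely where they occur. The notions of automorphic and strongly automorphic motive are recalled in Definition~\ref{def:aut}. Langlands reciprocity predicts that all motives have both properties.

\begin{theorem}[The rational numbers]\label{thm:B}
Let $w,n\in\Z$. The function $|L^*(\cdot,n)|$ has the Northcott property on the automorphic motives in $\M^{(w)}(\Q)$ if and only if
\[
w-2n=29\qquad\text{or}\qquad w-2n\ge31 .
\]
In these cases it has the Northcott property on the automorphic motives of weight $w$ over all number fields at once.
\end{theorem}

The counterexamples are given in Proposition~\ref{prop:counter}. Automorphy is used only when $w-2n\in\{29,31\}$. The first of these cases is narrow, because the special value of Ramanujan's cusp form is then $1.0011\ldots$. In Proposition~\ref{prop:cusp} we treat both by comparing the gamma quotient with the archimedean term of the explicit formula for Rankin--Selberg $L$-functions. This relies on a positivity property found by Chenevier \cite{Ch} and, in small rank, on the classification of Chenevier and Lannes \cite{CL}.

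\begin{theorem}[The remaining integers]\label{thm:C}
Fix $w\in\Z$.
\begin{itemize}
\item[(i)] There is an absolute constant $\Delta_0$ with the following property. If $w$ is even and $B_1,B_2\ge 1$, there are only finitely many pairs $(F,X)$, with $X\in\M^{(w)}(F)$ strongly automorphic and $|L^*(X,w/2)|\le B_1$, such that either $|\Delta_F|\ge\Delta_0$ or all the Hodge numbers of $X$ are at most $B_2$.
\item[(ii)] For every number field $F$ and every $n$ with $2n>w$, the function $|L^*(\cdot,n)|$ fails the Northcott property on $\M^{(w)}(F)$, already in dimension at most $4$.
\end{itemize}
\end{theorem}

Part (i) rests on Proposition~\ref{prop:BS}, an estimate of Brauer--Siegel type that is uniform in the rank. Its proof uses the argument of Hoffstein and Ramakrishnan \cite{HR} against Siegel zeros. For fixed rank and base field, Thorner \cite{Th} has recently obtained such an estimate with no hypothesis on tensor powers.

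The substantial case of part (ii) is the centre, treated in Proposition~\ref{prop:centre}. There we compare a first and a second moment weighted by a resonator \cite{So}, as Caro, Pazuki and Pengo \cite{CPP} did for Dirichlet $L$-functions. For twists of elliptic curves over $\Q$, under the generalised Riemann hypothesis, see also \cite{DL}.

Together, Theorems~\ref{thm:A} and \ref{thm:C} give for motives the dichotomy that \cite{PP} found for Dedekind $\zeta$-functions.

\begin{corollary}
For all but finitely many number fields $F$, and all $w,n\in\Z$, the function $|L^*(\cdot,n)|$ has the Northcott property on $\M^{(w)}(F)$ if and only if $2n\le w$. Here the case $2n=w$, and no other, is conditional on Langlands reciprocity.
\end{corollary}

\subsection{Outlook}
Two questions are left open. We do not determine the exact range of $w-2n$ for the exceptional fields other than $\Q$. Also, our counterexamples at the left of the critical strip are powers of a single motive, and we do not know whether the Northcott property always holds there for simple motives.

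\section{Properties of motivic $L$-functions}

This section fixes the class of motives under study and expresses their special values through the functional equation. We write $r_1,r_2$ for the numbers of real and complex places of $F$, $|\f a|$ for the norm of an ideal, and $\psi=\Gamma'/\Gamma$. As usual, $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$. A prime $\ell$ and an isomorphism $\overline{\Q}_\ell\cong\C$ are fixed throughout.

\subsection{Pure motives}
As in \cite{PP}, we use motives for absolute Hodge cycles with rational coefficients. Let $X\ne0$ be pure of weight $w$ over $F$, with $\ell$-adic realisation $R_\ell(X)$ and conductor $\f f_X$. Its Weil restriction $Y$ to $\Q$ has dimension $d=d_F\dim X$.

Let $(p_i,q_i)$, for $1\le i\le d$, be the Hodge types of $Y$. We call $h_i=(q_i-p_i)/2$ the \emph{exponents} of $X$. Let $h^\pm$ be the multiplicity of the eigenvalue $\pm(-1)^{w/2}$ of the infinite Frobenius on $H^{w/2,w/2}(Y)$, with $h^\pm=0$ for odd $w$. This involution exchanges the summands attached to conjugate non-real embeddings of $F$, so
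\begin{equation}\label{eq:trace}
|h^+-h^-|\le r_1\dim X .
\end{equation}
Following Serre \cite{Se}, put $N_X=|\Delta_F|^{\dim X}|\f f_X|$ and
\[
L_\infty(X,s)=\Gamma_\R(s-\tfrac w2)^{h^+}\,\Gamma_\R(s-\tfrac w2+1)^{h^-}\prod_{p_i<q_i}\Gamma_\C(s-p_i).
\]
Write $L(X,s)=\prod_{\f p}\prod_\alpha(1-\alpha|\f p|^{-s})^{-1}$ for the Euler product of $R_\ell(X)$. It has at most $\dim X$ inverse roots $\alpha$ at each prime.

\begin{definition}\label{def:M}
The set $\M^{(w)}(F)$ consists of the motives $X$ as above such that:
\begin{itemize}
\item[(M1)] every inverse root at $\f p$ satisfies $|\alpha|\le|\f p|^{w/2}$;
\item[(M2)] if $a\ge0$ is an integer with $p_i\ge-a$ for all $i$, then $|\f p|^a\sum\alpha\in\Z$ at every $\f p\nmid\ell$ where $R_\ell(X)$ is unramified;
\item[(M3)] $\widehat L(X,s)=L_\infty(X,s)L(X,s)$ extends meromorphically to $\C$, and
\[
\widehat L(X,s)=\pm N_X^{(w+1)/2-s}\,\widehat L(X,w+1-s).
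\]
\end{itemize}
\end{definition}

\begin{remark}\label{rmk:count}
These are the expected properties used in \cite[\S5]{PP}. We have written them so as to allow all Tate twists, and (M2) spells out the integrality needed there to apply \cite{De}. Nothing is assumed about poles, zeros or growth.

We count two motives as one if their $\ell$-adic realisations have isomorphic semi-simplifications. Passing from this equivalence to isomorphism is a form of the Tate conjecture; in \cite{PP} that step is made through the full faithfulness of $R_\ell$. For abelian varieties, (M1) and (M2) are known, and each equivalence class contains finitely many isomorphism classes by the theorems of Faltings and Zarhin.
\end{remark}

\begin{proposition}\label{prop:finite}
For fixed $w$, there are only finitely many pairs $(F,X)$, with $X\in\M^{(w)}(F)$, for which $N_X$, $\dim X$ and $\max_i|h_i|$ are below a given bound.
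\end{proposition}

\begin{proof}
By Hermite's theorem we may fix $F$. We may also fix $\dim X$, the integer $a$ in (M2), and a finite set $S$ of primes, containing those above $\ell$, outside which $R_\ell(X)$ is unramified. By a lemma of Faltings (see \cite{De}), the semi-simplification of $R_\ell(X)$ is then determined by the Frobenius traces at a fixed finite set of primes outside $S$. These traces take finitely many values, by (M1) and (M2).
\end{proof}

\subsection{Automorphic motives}
We call a unitary cuspidal automorphic representation $\Pi$ of $\mathrm{GL}_e(\mathbb A_\Q)$ \emph{pure} if it is everywhere tempered and its archimedean parameter restricts to $\bigoplus_{i}(z/|z|)^{2h_i}$ on $\C^\times$. We call the $h_i$ its exponents, and write $N_\Pi$ for its conductor.

\begin{definition}\label{def:aut}
A motive $X\in\M^{(w)}(F)$ is \emph{automorphic} if the irreducible constituents $W_1,\dots,W_k$ of $R_\ell(Y)\otimes\overline{\Q}_\ell$ correspond under Langlands reciprocity to pure representations $\Pi_1,\dots,\Pi_k$, normalised by $L(W_j,s+w/2)=L(\Pi_j,s)$. We include local--global compatibility at every place. Thus the exponents of $\Pi_j$ are the centred Hodge--Tate weights of $W_j$, and $X$ has the shifted $L$-function, the conductor and the exponents of $\Pi_1\boxplus\dots\boxplus\Pi_k$.

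We say that $X$ is \emph{strongly automorphic} if all the tensor powers of $Y$ are automorphic.
\end{definition}

We use the following standard facts about pure representations $\Pi,\Pi'$ of ranks $e,e'$ (see \cite{HR,Ch}). The completion of $L(\Pi\times\widetilde\Pi',s)$ has order one and satisfies a functional equation. It is entire unless $\Pi\cong\Pi'$, in which case its only poles are simple ones at $0$ and $1$. Its conductor divides $N_\Pi^{e'}N_{\Pi'}^{e}$, by \cite{BH}. For an isobaric sum $\Sigma$ of pure representations, $-\frac{L'}{L}(\Sigma\times\widetilde\Sigma,s)$ has non-negative Dirichlet coefficients.

\subsection{A formula for special values}
From now on we set
\[
m=w+1-2n,
\]
so that $2n<w$ means $m\ge2$. For $m\ge1$ and $h\in\frac{m-1}2+\Z$, define
\[
J_m=\Big\{-\frac{m-1}2,-\frac{m-3}2,\dots,\frac{m-1}2\Big\},\qquad P_m(h)=\prod_{j\in J_m,\ j\ne h}|h-j| .
\]
The function $P_m$ is even and tends to infinity with $|h|$. It is non-decreasing in $|h|$, because for $h\ge0$ we have $P_m(h+1)/P_m(h)=(h+\frac{m+1}2)/\max(1,|h-\frac{m-1}2|)$. Its minimum is therefore $\mu_m=\lfloor m/2\rfloor!\,\lfloor (m-1)/2\rfloor!$.

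\begin{proposition}\label{prop:formula}
For $X\in\M^{(w)}(F)$ and $m\ge1$ we have
\begin{equation}\label{eq:formula}
|L^*(X,n)|=\Big(\frac{N_X}{(2\pi)^d}\Big)^{m/2}\Big(\frac\pi2\Big)^{\pm(h^+-h^-)/2}\prod_{i=1}^dP_m(h_i)^{1/2}\cdot|L^*(X,w+1-n)| .
\end{equation}
\end{proposition}

\begin{proof}
By (M3), we have to compute the leading coefficient of $L_\infty(X,w+1-s)/L_\infty(X,s)$ at $s=n$, up to sign.

For a type $(p,q)$ with $p<q$, use $\Gamma(z+m)/\Gamma(z)=z(z+1)\cdots(z+m-1)$ near $z=n-p$. The contribution is $(2\pi)^{-m}$ times the product of the non-zero integers between $n-p$ and $q-n$. Its absolute value is $(2\pi)^{-m}P_m(\frac{q-p}2)$, and it accounts for two exponents.

For the middle type, put $k=w/2-n$ and use the identities
\[
\frac{\Gamma_\R(s)}{\Gamma_\R(1-s)}=\Gamma_\C(s)\cos\frac{\pi s}2,\qquad \frac{\Gamma_\R(1+s)}{\Gamma_\R(2-s)}=\Gamma_\C(s)\sin\frac{\pi s}2
\]
at $s=k+1$. The leading coefficients of the two trigonometric factors have absolute values $1$ and $\pi/2$, in some order. Finally, $\Gamma_\C(k+1)^2=(2/\pi)(2\pi)^{-m}P_m(0)$.
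\end{proof}

Let us introduce the quantities
\[
A_F=\frac12\log\frac{|\Delta_F|}{(2\pi)^{d_F}},\qquad H_m(X)=\frac12\sum_{i=1}^d\log\frac{P_m(h_i)}{\mu_m}\ge0 .
\]
For fixed $m$, a bound on $H_m(X)$ bounds all the exponents. As $\frac12\log\frac\pi2<0.226$, \eqref{eq:trace} and \eqref{eq:formula} give
\begin{equation}\label{eq:lower}
\log\Big|\frac{L^*(X,n)}{L^*(X,w+1-n)}\Big|\ge\frac m2\log|\f f_X|+H_m(X)+\Big(mA_F+\frac{d_F}2\log\mu_m-0.226\,r_1\Big)\dim X .
\end{equation}
Moreover, for $\sigma>1$, condition (M1) gives
\begin{equation}\label{eq:euler}
\log|L(X,\tfrac w2+\sigma)|\ge-\dim X\sum_{\f p}\log(1+|\f p|^{-\sigma})\ge-d\log\zeta(\sigma).
\end{equation}

\section{Special values outside the critical strip}

Here we prove Theorem~\ref{thm:A}, then Theorem~\ref{thm:B}, and we finish with their consequences for abelian varieties.

\subsection{Bounding the dimension}
For $m\ge2$, combining \eqref{eq:lower} and \eqref{eq:euler} yields
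\begin{equation}\label{eq:main}
\log|L^*(X,n)|\ge\frac m2\log|\f f_X|+H_m(X)+\kappa(F,m)\dim X,
\end{equation}
where
\[
\kappa(F,m)=mA_F+\frac{d_F}2\log\mu_m-0.226\,r_1-\sum_{\f p}\log\big(1+|\f p|^{-(m+1)/2}\big).
\]
This number does not depend on $X$. We estimate it with Stark's identity \cite{St}, which for $\sigma>1$ reads
\[
\sum_{\f p}\frac{\log|\f p|}{|\f p|^\sigma-1}+\sum_\rho\Re\frac1{\sigma-\rho}=A_F+\frac1\sigma+\frac1{\sigma-1}+\frac{r_1}2\Big(\psi\Big(\frac\sigma2\Big)+\log2\Big)+r_2\,\psi(\sigma).
\]
Here $\rho$ runs over the non-trivial zeros of $\zeta_F$, so the second sum is positive. The function $\psi$ is increasing, with $\psi(5/8)=-1.4527\ldots$ and $\psi(5/4)=-0.2274\ldots$. Hence, for $1<\sigma\le5/4$,
\begin{equation}\label{eq:stark}
0\le\sum_{\f p}\frac{\log|\f p|}{|\f p|^\sigma-1}\le A_F+\frac1\sigma+\frac1{\sigma-1}-0.379\,r_1-0.227\,r_2 .
\end{equation}

\begin{proposition}\label{prop:kappa}
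The function $F\mapsto A_F$ has the Northcott property. For every number field $F$,
\begin{itemize}
\item[(i)] $\kappa(F,m)\ge(m-0.61)A_F-2.93$ if $m\ge2$;
\item[(ii)] $\kappa(F,m)\ge0.12+0.49\,(m-33)$ if $m\ge33$.
\end{itemize}
\end{proposition}

\begin{proof}
With $\sigma=5/4$, \eqref{eq:stark} gives $0.113\,d_F\le A_F+4.8$. So a bound on $A_F$ bounds $d_F$ and then $|\Delta_F|$, and Hermite's theorem applies.

For every integer $q\ge2$ we have
\[
\log(1+q^{-3/2})\le0.61\,\frac{\log q}{q^{5/4}-1}.
\]
Indeed, the two sides are $0.302\ldots$ and $0.306\ldots$ for $q=2$, and $0.176\ldots$ and $0.227\ldots$ for $q=3$. For $q\ge4$ it suffices that $q^{-1/4}<0.61\log q$. By \eqref{eq:stark}, the sum over primes in $\kappa(F,m)$ is thus at most $0.61(A_F+4.8-0.379\,r_1)$. This proves (i), as $0.61\cdot0.379>0.226$.

For $m\ge33$ we use only $|\Delta_F|\ge1$, which gives
\[
\kappa(F,m)\ge d_F\Big(\frac12\log\frac{\mu_m}{(2\pi)^m}-0.226-\log\zeta(17)\Big).
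\]
Now $\mu_{33}/(2\pi)^{33}=16!^2/(2\pi)^{33}=2.001\ldots$, and $\mu_{m+1}/\mu_m\ge17$ for $m\ge33$. Since $\log\zeta(17)<10^{-5}$ and $\frac12\log\frac{17}{2\pi}>0.49$, we get (ii).
\end{proof}

\begin{remark}
The exceptional fields are those with $A_F<\frac12\log70=2.124\ldots$, so they are finite in number. Poitou's inequality \cite{Po} gives $2A_F\ge1.27\,d_F-6.87\,d_F^{1/3}$, which shows that their degree is at most $17$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $F$ is not exceptional, Proposition~\ref{prop:kappa}(i) gives $\kappa(F,m)\ge1.39\cdot2.124-2.93>0.02$. All the terms on the right of \eqref{eq:main} are then non-negative, so each is at most $\log B_1$. By Proposition~\ref{prop:kappa} this leaves finitely many pairs $(F,m)$. For each of them $\dim X$, $|\f f_X|$ and $H_m(X)$ are bounded, and Proposition~\ref{prop:finite} applies.

We may now fix an exceptional field $F$. If $m\ge33$, the same argument works with Proposition~\ref{prop:kappa}(ii). This settles (a) and (b).

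For (c) we may also fix $m\le32$. Each value occurs at most $d_FB_2$ times among the exponents, and $P_m(h)\to\infty$ with $|h|$. Hence $H_m(X)/\dim X\to\infty$ as $\dim X\to\infty$, uniformly in $X$. So \eqref{eq:main} bounds $\dim X$, whatever the sign of $\kappa(F,m)$, and we conclude as before.
\end{proof}

\subsection{The rational numbers}
We begin with the negative half of Theorem~\ref{thm:B}. Consider the newforms
\[
f_{12}=q\prod_{k\ge1}(1-q^k)^{24},\qquad f_2=q\prod_{k\ge1}(1-q^k)^2(1-q^{11k})^2,
\]
of weights $12$ and $2$ and levels $1$ and $11$. Both satisfy $0<f(iy)<e^{-2\pi y}$ for $y>0$. Taking Mellin transforms, we get
\begin{equation}\label{eq:eta}
0<L(f,s)<1\qquad(s>0).
\end{equation}

\begin{proposition}\label{prop:counter}
If $m\le29$ or $m=31$, there is an automorphic $X\in\M^{(w)}(\Q)$ with $|L^*(X,n)|<1$. Consequently $L^*(X^{\oplus k},n)\to0$ as $k\to\infty$.
\end{proposition}

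\begin{proof}
Tate twists preserve $m$, so we may choose $w$ freely in its parity class. For $m\le0$ odd, take the character of conductor $4$, whose $L$-function lies in $(0,1)$ for $s>0$.

For $m=2k+1$ with $0\le k\le15$, take the trivial motive. We have $\zeta(0)=-1/2$, and for $k\ge1$ formula \eqref{eq:formula} gives
\[
|\zeta^*(-k)|\le\frac{\zeta(k+1)}2\cdot\frac{k!}{(2\pi)^k}.
\]
The sequence $k!/(2\pi)^k$ is log-convex. It is below $0.6$ at $k=1$ and $k=14$, and below $1.4$ at $k=15$. So the right-hand side is less than $1$.

For $m$ even, take the motive of $f_{12}$ constructed in \cite{Sc}. If $m\le0$, use \eqref{eq:eta}. If $m\ge2$, then \eqref{eq:formula} and \eqref{eq:eta} give $|L^*(X,n)|<u_m:=(2\pi)^{-m}P_m(11/2)$. The number
\[
4\pi^2\,u_{m+2}/u_m=(6+m/2)\max(1,|5-m/2|)
\]
is at most $28$ for $2\le m\le14$ and at least $42$ for $m\ge16$. So $u_m$ first decreases and then increases. It remains to note that $u_2=30/(2\pi)^2<1$ and $u_{28}=19!\,8!/(2\pi)^{28}=0.219\ldots$.
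\end{proof}

The cases $m=30$ and $m=32$ remain. They follow from the next inequality, in which we write $\phi_m(h)=\log P_m(h)-m\log2\pi$.

\begin{proposition}\label{prop:cusp}
Let $m\in\{30,32\}$, and let $\Pi$ be a pure representation of rank $e$ with exponents in $\frac12+\Z$. Then
\[
Q(\Pi):=m\log N_\Pi+\sum_{i=1}^e\phi_m(h_i)\ge0.0011\,e .
\]
\end{proposition}

\begin{proof}
The exponents come in pairs $\pm h$, so $e$ is even. For $x\in\Z$, put
\[
\cK(x)=\int_0^\infty\Big(\frac{e^{-u}}u-\frac{(1+u)e^{-(1+|x|)u}}{\sinh u}\Big)du=\log2+\psi\Big(1+\frac{|x|}2\Big)-\frac12\psi'\Big(1+\frac{|x|}2\Big).
\]
The function $x\mapsto e^{-u|x|}$ is positive definite. Hence $\sum c_ac_b\,\cK(a-b)\le0$ whenever $\sum c_a=0$, as in \cite[\S2]{Ch}. We apply this to the difference of the uniform probability measures on the exponents and on $J_m$, and find
\begin{equation}\label{eq:cnd}
\frac1{e^2}\sum_{i,i'}\cK(h_i-h_{i'})+\frac1{m^2}\sum_{j,j'\in J_m}\cK(j-j')\le\frac2{em}\sum_i\sum_{j\in J_m}\cK(h_i-j).
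\end{equation}

For the first sum we use the explicit formula \cite[\S I]{Me} for $L(\Pi\times\widetilde\Pi,s)$, whose gamma factor is $\prod_{i,i'}\Gamma_\C(s+|h_i-h_{i'}|)^{1/2}$. Take the test function $g(u)=(1+|u|)e^{-|u|}/\cosh(u/2)$, with transform $\widehat g(s)=\int_\R g(u)e^{(s-1/2)u}\,du$. If $a_k\ge0$ are the coefficients of $-L'/L$, the formula reads
\[
\sum_\rho\Re\,\widehat g(\rho)+2\sum_{k\ge2}\frac{a_k\,g(\log k)}{\sqrt k}=\widehat g(0)+\widehat g(1)+\log N_{\Pi\times\widetilde\Pi}+\sum_{i,i'}\big(\cK(h_i-h_{i'})-\log2\pi\big).
\]
We have $\Re\,\widehat g(it)=\Re\,\widehat g(1+it)=4/(1+t^2)^2$. So $\Re\,\widehat g\ge0$ in the critical strip by the maximum principle, and the left-hand side is non-negative. Since $N_{\Pi\times\widetilde\Pi}\le N_\Pi^{2e}$, we obtain
\begin{equation}\label{eq:one}
\frac1{e^2}\sum_{i,i'}\cK(h_i-h_{i'})\ge\log2\pi-\frac2e\log N_\Pi-\frac8{e^2}.
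\end{equation}

For the other two sums, put $b(0)=\cK(0)$ and $b(x)=\cK(x)-\log|x|$ for $x\ne0$. The closed formula for $\cK$ gives
\[
b(0)=-0.7065\ldots,\quad b(1)=0.2622\ldots,\quad b(2)=0.1003\ldots,\quad b(3)=0.0525\ldots,\quad b(4)=0.0321\ldots
\]
For $x\ge1$ we have
\[
b(x)=\int_0^\infty e^{-xu}\,\frac{e^{2u}-1-2u-2u^2}{u(e^{2u}-1)}\,du .
\]
Comparing power series shows that the fraction lies between $0$ and $2u/3$, so $0<b(x)\le2/(3x^2)$. It follows that $\sum_{x\ge1}b(x)<0.448+0.148<0.6$. The sum of $b$ over any interval of integers is then less than $0.6$, whether or not the interval contains $0$. Thus
\begin{equation}\label{eq:two}
\sum_{j\in J_m}\cK(h-j)\le m\log2\pi+\phi_m(h)+0.6\qquad(h\in\tfrac12+\Z).
\end{equation}
Also, $\sum_{j,j'}b(j-j')\ge m\,b(0)+2\sum_{x=1}^3(m-x)b(x)>0$. Therefore
\begin{equation}\label{eq:three}
\sum_{j,j'\in J_m}\cK(j-j')\ge m^2\log2\pi+S_m,\qquad S_m:=2\sum_{k=0}^{m-1}\log k!-m^2\log2\pi .
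\end{equation}
Inserting \eqref{eq:one}, \eqref{eq:two} and \eqref{eq:three} in \eqref{eq:cnd} gives
\[
\frac{Q(\Pi)}e\ge\frac{S_m}{2m}-0.6-\frac{4m}{e^2}.
\]
As $S_{30}=111.22\ldots$ and $S_{32}=188.83\ldots$, the right-hand side exceeds $0.05$ when $e\ge10$.

Suppose now that $e\le8$. We have
\[
\phi_{30}(\tfrac12)>-2.05,\qquad\phi_{30}(\tfrac{11}2)=\log\frac{20!\,9!}{(2\pi)^{30}}=0.00113\ldots,\qquad\phi_{30}(\tfrac{19}2)>4.4,\qquad\phi_{30}(\tfrac{23}2)>7.9 .
\]
At these four points $\phi_{32}(h)-\phi_{30}(h)=\log\big(((31/2)^2-h^2)/4\pi^2\big)>0$. Recall also that $\phi_m$ is non-decreasing in $|h|$.

If $N_\Pi\ge2$, then $Q(\Pi)\ge30\log2-8\cdot2.05>4$. If some exponent is at least $23/2$, then $Q(\Pi)\ge2\cdot7.9-6\cdot2.05>3$.

Otherwise $\Pi$ has level one, trivial central character and odd motivic weight $2\max_i h_i\le21$. By \cite[Theorem~F]{CL}, either $e=2$ and the motivic weight is $11$, $15$, $17$, $19$ or $21$, or $e=4$ and it is $19$ or $21$. In the first case $Q(\Pi)\ge2\phi_{30}(11/2)>0.0022$. In the second, $Q(\Pi)\ge2(4.4-2.05)>4$.
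\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Proposition~\ref{prop:counter} shows that the condition on $w-2n=m-1$ is necessary, and Theorem~\ref{thm:A}(b) covers $m\ge33$. Let $m\in\{30,32\}$, so that $w$ is odd, and let $X$ be automorphic over any number field. By \eqref{eq:formula}, \eqref{eq:euler} and Proposition~\ref{prop:cusp},
\[
2\log|L^*(X,n)|\ge\sum_jQ(\Pi_j)-2d\log\zeta(31/2)\ge d/1000 .
\]
So a bound on $|L^*(X,n)|$ bounds $d$. By \eqref{eq:formula} and \eqref{eq:euler} it then bounds $N_X$ and the exponents, and Proposition~\ref{prop:finite} applies.
\end{proof}

\subsection{Abelian varieties}
Over a non-exceptional field, Theorem~\ref{thm:A} applies at every $n\le0$ to the abelian varieties of all dimensions that satisfy (M3), for instance to those with complex multiplication. We record two further consequences.

\begin{corollary}
\leavevmode
\begin{itemize}
\item[(i)] For each $B\geq 1$ there are, unconditionally, only finitely many triples $(F,A,n)$ with $F$ totally real, $A/F$ an elliptic curve or an abelian surface, $n\le0$ and $|L^*(A,n)|\le B$.
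\item[(ii)] Consider the abelian varieties over $\Q$, of all dimensions, that satisfy \textup{(M3)} with $\widehat L$ entire of order one. On this set, $|L^*(\cdot,n)|$ has the Northcott property if and only if $n\le-4$.
\end{itemize}
\end{corollary}

\begin{proof}
In (i), condition (M3) holds by potential modularity (see \cite{BCGP}), so Theorem~\ref{thm:A}(c) applies.

In (ii) we have $m=2-2n$. Let $E$ be the elliptic curve attached to $f_2$. For $n\ge1$, \eqref{eq:eta} gives $|L^*(E,n)|<1$. For $n=0,-1,-2,-3$ it gives $|L^*(E,n)|<\mu_m(11/4\pi^2)^{m/2}$, and these bounds are below $0.28$, $0.16$, $0.26$ and $0.87$. So the powers of $E$ violate the Northcott property when $n\ge-3$.

Conversely, Mestre \cite[\S III]{Me} proves that $N_A>10^g$ for the abelian varieties in question, where $g=\dim A$. For even $m\ge10$ we have $\mu_m(10/4\pi^2)^{m/2}\zeta(\frac{m+1}2)^{-2}>2$, since the left-hand side increases with $m$ and exceeds $2.8$ at $m=10$. Then \eqref{eq:formula} and \eqref{eq:euler} give $|L^*(A,n)|\ge2^g(N_A/10^g)^{m/2}$, which bounds both $g$ and $N_A$.
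\end{proof}

\section{Special values inside the critical strip}

This section is devoted to Theorem~\ref{thm:C}. We treat the left boundary of the strip first, and then the centre together with all the integers to its right.

\subsection{The left boundary}
For an isobaric sum $\Sigma$ of pure representations, put
\[
\cC(\Sigma)=\log N_\Sigma+\sum_i\log(3+|h_i|),
\]
and define $\cC(X)$ for a motive in the same way. This quantity is additive, and it is larger than the rank.

\begin{proposition}\label{prop:BS}
There are absolute constants $\eta\in(0,1/4]$ and $c\ge1$ such that every cuspidal constituent $\Pi$ of a strongly automorphic motive of even weight satisfies
\[
\log|L^*(\Pi,1)|\ge\log|L(\Pi,1+\eta)|-\frac{\cC(\Pi)}{100}-c .
\]
\end{proposition}

\begin{proof}
Let $e$ be the rank of $\Pi$, and write $\cC=\cC(\Pi)$. If $e=1$, then $\Pi$ is a Dirichlet character, and the claim holds for any fixed $\eta$ by Siegel's theorem. Assume $e\ge2$. All implied constants below are absolute.

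Let $\Sigma$ be an isobaric sum of pure representations, and let $R$ be the order of the pole of $L(\Sigma\times\widetilde\Sigma,s)$ at $1$. The Hadamard factorisation, with the facts recalled after Definition~\ref{def:aut}, gives
\begin{equation}\label{eq:zeros}
\sum_\rho\Re\frac1{\sigma-\rho}\le\frac R{\sigma-1}+O\big(\operatorname{rank}(\Sigma)\,\cC(\Sigma)\big)\qquad(1<\sigma\le2),
\end{equation}
where $\rho$ runs over the non-trivial zeros of $L(\Sigma\times\widetilde\Sigma,s)$.

We first count zeros near $1$. For $0<r\le1$, let $\nu(r)$ be the number of non-trivial zeros of $L(\Pi,s)$ with $|1-\rho|\le r$. Apply \eqref{eq:zeros} with $\sigma=1+r$ to the sum of $\Pi$ and $k=\lceil e\sqrt r\rceil$ copies of the trivial representation. We get $2k\,\nu(r)/(4r)\le(k^2+1)/r+O(e\,\cC)$, whence
\begin{equation}\label{eq:density}
\nu(r)\ll1+\sqrt r\,\cC .
\end{equation}

Next we exclude zeros very close to $1$, following \cite{HR}. Normalise all Galois representations to weight $0$, and let $W$ correspond to $\Pi$. Because $Y$ is polarisable, the constituents of all tensor products of copies of $W$ and $W^\vee$ are automorphic. The representation $W\otimes W^\vee$ is semi-simple and contains the trivial one exactly once. Since $e\nmid e^2-1$, it has a constituent $W'$ which is neither trivial nor isomorphic to $W$. The corresponding $\Pi'$ satisfies $\cC(\Pi')\le2e\,\cC$.

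Now $W\otimes W'^\vee$ contains $W$ but not the trivial representation, so $L(\Pi\times\widetilde\Pi',s)/L(\Pi,s)$ is entire. Take $\Sigma=1\boxplus\Pi\boxplus\Pi'$, for which $R=3$. Let $\rho$ be a zero of $L(\Pi,s)$ with $r=|1-\rho|\le1/5$; we have $r>0$ by the non-vanishing theorem of Jacquet and Shalika. Then $\rho$ and $\bar\rho$ account for at least four zeros of $L(\Sigma\times\widetilde\Sigma,s)$. With $\sigma=1+5r$, \eqref{eq:zeros} gives
\[
\frac4{6r}\le\frac3{5r}+O(\cC^4).
\]
So $\nu(r_0)=0$ for some $r_0\gg\cC^{-4}$.

Finally we compare the two values. By the Hadamard factorisation of $L(\Pi,s)$,
\[
\log\Big|\frac{L(\Pi,1+\eta)}{L(\Pi,1)}\Big|=\sum_\rho\log\Big|\frac{1+\eta-\rho}{1-\rho}\Big|+O(\eta\,\cC).
\]
A zero with $|1-\rho|>1$ contributes $O(\eta\,\Re\frac1{2-\rho})$, and these terms add up to $O(\eta\,\cC)$. By \eqref{eq:density}, the other zeros contribute at most
\[
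\sum_{|1-\rho|\le1}\log\Big(1+\frac\eta{|1-\rho|}\Big)=\nu(1)\log(1+\eta)+\int_{r_0}^1\frac{\eta\,\nu(r)}{r(r+\eta)}\,dr\ll\sqrt\eta\,\cC+\log(2\cC).
\]
It remains to take $\eta$ small and then $c$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
Here $m=1$, $\mu_1=1$ and $P_1(h)=\max(1,|h|)$. Put $\sigma=1+\eta$. For every integer $q\ge2$ we have $1-q^{-\sigma}\le0.92\log q$, and so $\log(1+q^{-\sigma})\le0.92\log q/(q^\sigma-1)$. By \eqref{eq:stark},
\begin{align*}
A_F-0.226\,r_1-\sum_{\f p}\log(1+|\f p|^{-\sigma})&\ge0.08A_F+0.104\,d_F-\frac2\eta\\
&\ge0.04\log|\Delta_F|+0.03\,d_F-\frac2\eta .
\end{align*}
On the other hand, $\cC(X)\le\log|\f f_X|+2H_1(X)+(\log|\Delta_F|+d_F\log4)\dim X$. Let $k$ be the number of cuspidal constituents of $X$, counted with multiplicity. From \eqref{eq:lower}, \eqref{eq:euler} and Proposition~\ref{prop:BS} we deduce
\[
\log|L^*(X,w/2)|\ge\frac{\cC(X)}{50}-\frac{\cC(X)}{100}-ck-\frac2\eta\dim X .
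\]

To bound $k$, put $T=400c$. At most $\cC(X)/T$ constituents have $\cC(\Pi)>T$. By Harish-Chandra's finiteness theorem, only finitely many pure representations have $\cC(\Pi)\le T$. Since $R_\ell(Y)$ is induced from $R_\ell(X)$, Frobenius reciprocity shows that each of them occurs at most $T\dim X$ times. Hence there is an absolute constant $c'$ with
\begin{equation}\label{eq:edge}
\log|L^*(X,w/2)|\ge\frac3{400}\,\cC(X)-c'\dim X .
\end{equation}

We have $\cC(X)\ge\dim X\cdot\log|\Delta_F|$. So if $|\Delta_F|\ge\Delta_0:=e^{400c'}$, the right-hand side of \eqref{eq:edge} is at least $\cC(X)/200$. If instead the Hodge numbers are bounded, then $\cC(X)/\dim X\to\infty$ as $\dim X\to\infty$. In both cases \eqref{eq:edge} bounds $\cC(X)$, and Proposition~\ref{prop:finite} applies.
\end{proof}

\subsection{The centre and beyond}
Let $K=F(\sqrt{-1})$, and let $E/K$ be the elliptic curve $y^2=x^3-x$. There is a unitary Hecke character $\lambda$ of $K$, with archimedean components $(z/|z|)^{\pm1}$, such that $L(E,s+\frac12)=L(\lambda,s)L(\bar\lambda,s)$. For $j\ne0$ and $\xi$ of finite order, $L(\lambda^j\xi,s)$ is entire and does not vanish on $\Re s=1$. Implied constants may now depend on $K$.

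We index quadratic characters by ideals, in the manner of \cite{FHL}. Choose an ideal $\f c_0$, divisible by $8$ and by the conductor of $\lambda$, such that all units congruent to $1$ modulo $\f c_0$ are squares. For this it suffices to include, for each non-trivial class of units modulo squares, a prime at which it is a non-residue. Choose integral representatives $\f r$ of the ray classes modulo $\f c_0$, with $(1)$ representing the trivial class, and put $\f c=\f c_0\prod\f r$.

An ideal $\f a$ prime to $\f c$ can be written as $(\alpha)\f r$ with $\alpha\equiv1\pmod{\f c_0}$. Let $\chi_{\f a}$ be the primitive character of $K(\sqrt\alpha)/K$. Below, ``class'' means ray class modulo $\f c$. Elements congruent to $1$ modulo $\f c$ are local squares at the primes dividing $\f c$. Together with Hilbert reciprocity, this gives the following properties.
\begin{itemize}
\item[(Q1)] The conductor of $\chi_{\f a}$ is the squarefree part of $\f a$ times a divisor of $\f c$.
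\item[(Q2)] If $\f a$ and $\f b$ lie in the same class, the primitive character inducing $\chi_{\f a}\chi_{\f b}$ depends only on $\f a\f b^{-1}$, and equals $1$ at the primes dividing $\f c$.
\item[(Q3)] For coprime $\f a$ and $\f b$, the sign $\chi_{\f a}(\f b)\chi_{\f b}(\f a)$ depends only on their classes, and equals $1$ if either class is trivial.
\end{itemize}

\begin{proposition}\label{prop:centre}
The central values $L(\lambda\chi_{\f a},\frac12)$ include non-zero numbers of arbitrarily small absolute value.
\end{proposition}

\begin{proof}
\emph{The weights.} Let $x$ be large and $y=\sqrt{\log x}$. Let $\f t$ be the product of the primes $\f p$ in the trivial class with $|\f p|\le y$ and $\Re\lambda(\f p)\le-1/2$. Then $|\f t|=x^{o(1)}$, and by Hecke's equidistribution theorem $\f t$ has $\gg y/\log y$ prime factors. Put
\[
U(s)=\prod_{\f p\mid\f c\f t}(1-\lambda(\f p)|\f p|^{-s})^{-1},\qquad\delta=|U(\tfrac12)| .
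\]
We have $\sqrt y/\log y\ll-\log\delta\ll\sqrt y$. Thus $\delta\ge x^{-o(1)}$, while $\delta$ tends to $0$ faster than any power of $1/\log x$.

In the rest of the proof, the ideals $\f a,\f b,\f e$ are prime to $\f c\f t$, and $\f b$ is squarefree. Fix a non-zero smooth function $\Phi\ge0$ supported in $[1,2]$, with Mellin transform $\widetilde\Phi$, and set
\[
\omega(\f a)=\Phi(|\f a|/x)\prod_{\f p\mid\f t}(1+\chi_{\f p}(\f a))=\Phi(|\f a|/x)\sum_{\f l\mid\f t}\chi_{\f l}(\f a)\ge0 .
\]
Let $\mathcal F$ be the set of squarefree $\f a$ in the trivial class, and write $L_{\f a}=L(\lambda\chi_{\f a},\frac12)$. We shall prove that
\begin{equation}\label{eq:moments}
\Big|\sum_{\f a\in\mathcal F}\omega(\f a)L_{\f a}\Big|\gg\frac{\delta x}{\log x},\qquad\sum_{\f a\in\mathcal F}\omega(\f a)|L_{\f a}|^2\ll\delta^2x(\log x)^5 .
\end{equation}
These bounds give an $\f a$ with $0<|L_{\f a}|\ll\delta(\log x)^6$, which is enough.

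\emph{The approximate functional equation.} Let $\f a\in\mathcal F$ with $\omega(\f a)\ne0$. Then $\chi_{\f a}(\f p)=1$ for all $\f p\mid\f c\f t$. Quadratic characters have root number $1$, so $\lambda\chi_{\f a}$ has conductor $\f f_\lambda\f a$ and root number $\varepsilon\lambda(\f a)$, where $\f f_\lambda$ and $\varepsilon$ are those of $\lambda$. Define
\begin{gather*}
G(u)=U(\tfrac12+u)\,e^{yu^2}\big(|\Delta_K||\f f_\lambda|\big)^{u/2}\Big(\frac{\Gamma_\C(1+u)}{\Gamma_\C(1)}\Big)^{d_K/2},\\
V(v)=\frac1{2\pi i}\int_{(2)}G(u)v^{-u}\frac{du}u .
\end{gather*}
The usual contour shift \cite[\S5.2]{IK}, together with (Q3), gives
\begin{equation}\label{eq:afe}
L_{\f a}=D(\f a)+\varepsilon\lambda(\f a)\overline{D(\f a)},\qquad D(\f a)=\sum_{(\f e,\f a)=1}\frac{\lambda(\f e)^2}{|\f e|}\sum_{\f b}\frac{\lambda(\f b)\chi_{\f b}(\f a)}{|\f b|^{1/2}}\,V\Big(\frac{|\f b\f e^2|}{|\f a|^{1/2}}\Big).
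\end{equation}
For $-1/5\le\Re u\le3$ we have $G(u)\ll x^{o(1)}e^{-(\Im u)^2}$. For $\Re u\ge0$ we have $\frac{U'}{U}(\frac12+u)\ll\sqrt y$, so $|U(\frac12+u)|\le\delta e^{O(\sqrt y|u|)}$. On the line $\Re u=1/\log x$ this gives $G(u)\ll\delta e^{-y(\Im u)^2/2}$, and hence
\begin{equation}\label{eq:V}
V(v)\ll\delta\,v^{-1/\log x}\log x .
\end{equation}

\emph{The first moment.} Insert \eqref{eq:afe}, detect the class of $\f a$ with characters $\xi$ modulo $\f c$, and apply Mellin inversion to $V$ and $\Phi$. The sum over $\f a$ becomes the integral in $z$ of $\widetilde\Phi(z+\frac u2)x^{z+u/2}$ against $L(\theta,z)/L(\theta^2,2z)$, with the Euler factors at $\f c\f t\f b\f e$ removed. Here $\theta=\xi\chi_{\f l}\chi_{\f b}$ for the first term of $L_{\f a}$, and $\theta=\lambda\xi\chi_{\f l}\chi_{\f b}$ for the second.

Take $\Re u=0.78$ and move to $\Re z=0.51$. There the quotient is $\ll|\f b\f t\f e|^{1/4}(1+|z|)^{O(1)}$ by the convexity bound. The sums over $\f b$ and $\f e$ converge, and the total is $O(x^{0.9+o(1)})$.

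By (Q1), we cross a pole only in the first term, and only when $\f b=\f l=(1)$ and $\xi=1$. Its contribution is a fixed positive constant times
\[
x\prod_{\f p\mid\f t}\Big(1+\frac1{|\f p|}\Big)^{-1}\cdot\frac1{2\pi i}\int_{(0.78)}Z(u)\,G(u)\,\widetilde\Phi(1+\tfrac u2)\,x^{u/2}\frac{du}u,
\]
where, with $v_{\f p}=\lambda(\f p)^2|\f p|^{-1-2u}$,
\[
Z(u)=\sum_{\f e}\frac{\lambda(\f e)^2}{|\f e|^{1+2u}}\prod_{\f p\mid\f e}\Big(1+\frac1{|\f p|}\Big)^{-1}=\prod_{\f p\nmid\f c\f t}\frac{1-v_{\f p}/(|\f p|+1)}{1-v_{\f p}} .
\]
Up to the Euler factors at $\f c\f t$, this is $L(\lambda^2,1+2u)$ times a product that converges absolutely and has no zeros for $\Re u>-1/2$. In particular $|Z(0)|\gg1/\log y$. Moving to $\Re u=-1/5$ costs $O(x^{0.9+o(1)})$, and the residue at $u=0$ has absolute value $\gg\delta x/(\log y)^2$. This proves the first bound in \eqref{eq:moments}.

\emph{The second moment.} The terms of \eqref{eq:afe} with $|\f e|>x$ are negligible. We apply Minkowski's inequality to the sum over the remaining $\f e$ and over the class of $\f b$, and we enlarge $\mathcal F$ by positivity. It then suffices to show, uniformly in $\f e$ and with $\f b$ restricted to one class, that
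\begin{equation}\label{eq:S}
\sum_{\f a}\omega(\f a)\,\Big|\sum_{\f b}\frac{\lambda(\f b)\chi_{\f b}(\f a)}{|\f b|^{1/2}}\,V\Big(\frac{|\f b\f e^2|}{|\f a|^{1/2}}\Big)\Big|^2\ll\delta^2x(\log x)^3 ,
\end{equation}
where $\f a$ runs over all the ideals prime to $\f c\f t$.

Expand the weight and the square, and write $\f b_i=\f g\f n_i$ with $\f g=(\f b_1,\f b_2)$. By \eqref{eq:V}, the terms with $\f n_1=\f n_2=\f l=(1)$ contribute $O(\delta^2x(\log x)^3)$.

For the other terms, let $\theta$ be the primitive quadratic character inducing $\chi_{\f n_1}\chi_{\f n_2}\chi_{\f l}$. By (Q1) and (Q2), its conductor is $\f n_1\f n_2\f l\ne(1)$, and the Dirichlet series in $\f a$ is the entire function
\[
L(\theta,z)\sum_{\f d\mid\f c\f t\f g}\mu(\f d)\theta(\f d)|\f d|^{-z},
\]
where $\mu$ is the M\"obius function. Apply Mellin inversion with $\Re u_1=\Re u_2=2.05$, and move to $\Re z=-1$. There we use the functional equation
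\[
L(\theta,z)=\gamma(z)\,|\f n_1\f n_2\f l|^{1/2-z}\sum_{\f k}\theta(\f k)|\f k|^{z-1},
\]
in which $\gamma$ depends only on $K$ and has polynomial growth. With $z'=z+(u_1+u_2)/2$, we obtain the integral in $u_1,u_2,z$ of
\[
\widetilde\Phi(z')\,x^{z'}\gamma(z)\frac{G(u_1)\overline{G(\bar u_2)}}{u_1u_2|\f e|^{2u_1+2u_2}}\sum_{\f l,\f g,\f d,\f k}\frac{\mu(\f d)\,|\f l|^{1/2-z}}{|\f g|^{1+u_1+u_2}|\f d|^{z}|\f k|^{1-z}}\sum_{\f n_1,\f n_2}\frac{\lambda(\f n_1)\bar\lambda(\f n_2)\theta(\f d\f k)}{|\f n_1|^{u_1+z}|\f n_2|^{u_2+z}} .
\]

Let $\f m$ be the part of $\f d\f k$ prime to $\f c$. The ideal $\f n_1$ is squarefree, prime to $\f c\f t\f g\f n_2$, and lies in a fixed class. By (Q2) and (Q3), $\theta(\f d\f k)$ vanishes unless $\f n_1$ is prime to $\f m$, and then it equals $\chi_{\f m}(\f n_1)$ times a factor in $\{0,\pm1\}$ independent of $\f n_1$.

Up to this factor, the sum over $\f n_1$ is therefore a bounded linear combination of the functions $L(\lambda\xi\chi_{\f m},s)/L(\lambda^2\xi^2,2s)$ at $s=u_1+z$, with the Euler factors at $\f c\f t\f g\f n_2\f m$ removed. When $\f n_2=\f l=(1)$, the constant term must be omitted. In all cases the sum is holomorphic for $\Re s\ge3/4$, and by convexity it is
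\[
\ll|\f m|^{1/4}\,|\f t\f g\f n_2|^{1/100}\,(1+|s|)^{O(1)} .
\]
So we may move $u_1$ to the line $\Re u_1=7/4$. The remaining sums converge absolutely and are at most $x^{o(1)}$, while $\Re z'=0.9$. These terms thus contribute $O(x^{0.9+o(1)})$. This proves \eqref{eq:S}, and with it \eqref{eq:moments}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
By Tate twisting we may take $w\in\{0,1\}$. Let $\f a\neq(1)$ be squarefree and in the trivial class. Let $X_{\f a}$ be the Weil restriction from $K$ to $F$ of $\chi_{\f a}$ if $w=0$, and of $H^1(E)\otimes\chi_{\f a}$ if $w=1$. These motives have dimension at most $4$, and they lie in $\M^{(w)}(F)$ by Hecke's theory. Their $\ell$-adic realisations are semi-simple, and looking at ramification shows that each arises from finitely many $\f a$.

If $2n>w+2$, the Euler product bounds $|L(X_{\f a},n)|$ independently of $\f a$. If $2n=w+1$, then $L(X_{\f a},1)=|L(\lambda\chi_{\f a},\frac12)|^2$, and Proposition~\ref{prop:centre} applies.

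It remains to consider $w=0$ and $n=1$. For $x\le|\f a|\le2x$, the convexity bound gives
\[
0<L(\chi_{\f a},1)\prod_{\f p\mid\f c}\Big(1-\frac1{|\f p|}\Big)=\sum_{(\f n,\f c)=1}\frac{\chi_{\f a}(\f n)}{|\f n|}\,e^{-|\f n|/x}+O(1).
\]
Sum over $\f a$ with the weight $\Phi(|\f a|/x)$, whose total mass is $\gg x$. The squares $\f n$ contribute $O(x)$. For any other $\f n$, the sum over $\f a$ is $O(x^{0.51}|\f n|^{1/4})$, as in the computation of the first moment, and these terms add up to $O(x^{0.76})$. So $L(\chi_{\f a},1)$ is bounded on average, and hence on an infinite set of ideals $\f a$.
\end{proof}

\begin{thebibliography}{BCGP}

\bibitem[BCGP]{BCGP} G. Boxer, F. Calegari, T. Gee and V. Pilloni, \emph{Abelian surfaces over totally real fields are potentially modular}, Publ. Math. IH\'ES 134 (2021).

\bibitem[BH]{BH} C. J. Bushnell and G. Henniart, \emph{An upper bound on conductors for pairs}, J. Number Theory 65 (1997).

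\bibitem[CPP]{CPP} J. Caro, F. Pazuki and R. Pengo, \emph{On Diophantine properties for values of Dedekind zeta functions}, arXiv:2502.20910.

\bibitem[Ch]{Ch} G. Chenevier, \emph{An automorphic generalization of the Hermite--Minkowski theorem}, Duke Math. J. 169 (2020).

\bibitem[CL]{CL} G. Chenevier and J. Lannes, \emph{Automorphic forms and even unimodular lattices}, Springer, 2019.

\bibitem[De]{De} P. Deligne, \emph{Repr\'esentations $\ell$-adiques}, Ast\'erisque 127 (1985).

\bibitem[DL]{DL} Z. Dong and H. Li, \emph{Small central $L$-values of prime quadratic twists of elliptic curves under the generalized Riemann hypothesis}, arXiv:2611.38650.

\bibitem[FHL]{FHL} S. Friedberg, J. Hoffstein and D. Lieman, \emph{Double Dirichlet series and the $n$-th order twists of Hecke $L$-series}, Math. Ann. 327 (2003).

\bibitem[GL]{GL} X. G\'en\'ereux and M. Lal\'in, \emph{On the Northcott property of Dedekind zeta functions}, arXiv:2209.13854.

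\bibitem[GLL]{GLL} X. G\'en\'ereux, M. Lal\'in and W. Li, \emph{On the Northcott property of zeta functions over function fields}, arXiv:2202.08783.

\bibitem[HR]{HR} J. Hoffstein and D. Ramakrishnan, \emph{Siegel zeros and cusp forms}, Int. Math. Res. Not. (1995).

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, American Mathematical Society, 2004.

\bibitem[Me]{Me} J.-F. Mestre, \emph{Formules explicites et minorations de conducteurs de vari\'et\'es alg\'ebriques}, Compositio Math. 58 (1986).

\bibitem[Od]{Od} A. M. Odlyzko, \emph{On conductors and discriminants}, in Algebraic number fields, Academic Press, 1977.

\bibitem[PP]{PP} F. Pazuki and R. Pengo, \emph{On the Northcott property for special values of $L$-functions}, Rev. Mat. Iberoam. 40 (2024), 1--42.

\bibitem[Po]{Po} G. Poitou, \emph{Sur les petits discriminants}, S\'em. Delange--Pisot--Poitou 18 (1976/77), exp. 6.

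\bibitem[Sc]{Sc} A. J. Scholl, \emph{Motives for modular forms}, Invent. Math. 100 (1990).

\bibitem[Se]{Se} J.-P. Serre, \emph{Facteurs locaux des fonctions z\^eta des vari\'et\'es alg\'ebriques}, S\'em. Delange--Pisot--Poitou 11 (1969/70), exp. 19.

\bibitem[So]{So} K. Soundararajan, \emph{Extreme values of zeta and $L$-functions}, Math. Ann. 342 (2008).

\bibitem[St]{St} H. M. Stark, \emph{Some effective cases of the Brauer--Siegel theorem}, Invent. Math. 23 (1974).

\bibitem[Th]{Th} J. Thorner, \emph{Power sums and Siegel-type zero-free regions for $L$-functions}, arXiv:2608.12257.

\end{thebibliography}

\end{document}
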